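\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\sN{\mathscr N}
\def\sP{\mathscr P}
\def\distr{{\mathtt d}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\fl#1{\left\lfloor#1\right\rfloor}

\begin{document}

\title{\sc Quadratic nonresidues and zeros of $L$-functions:
a short proof of a theorem of Banks and Makarov}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that, along an infinite set of primes $p$, the proportion of
quadratic nonresidues up to $p^\theta$ tends to
$\frac12\int_0^\theta\distr(u)\,du$, where $\distr$ is a compactly supported
probability density. Under some further hypotheses, Banks and Makarov proved
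that each nonzero root $k$ of $\widehat\distr(k)=1$ gives rise to a zero of
$L(s,(\cdot|p))$ at $s=1-(ik+o(1))/\log p$. We prove this in about a page,
using only partial summation, dominated convergence and Rouch\'e's theorem.
The further hypotheses are not needed, and the proof also gives the
multiplicities and the converse. Separately, we give a short proof of their
expansion of $\sum_n\distr^{*n}(x)/n$.
\end{abstract}

\tableofcontents

\section{Statement of results}

Banks and Makarov~\cite{BM} extended a result of Heath-Brown by showing that a
prescribed shortage of small quadratic nonresidues forces the $L$-function of
the Legendre symbol to vanish at prescribed points near $s=1$. They deduced
this, their main theorem, from a theorem on convolutions. Here each of the two
is proved directly, and neither proof uses the other. The theorems are numbered
as in~\cite{BM}. The whole proof of the main theorem is in~\S\ref{sec:main}.

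Throughout, $\distr$ is a probability density with compact support in
$[0,\infty)$. Its Fourier transform is the entire function
$$
\widehat\distr(k):=\int_0^\infty\distr(x)e^{ikx}\,dx\qquad(k\in\C).
$$

\subsection{Sums of convolution powers}

Write $\distr^{*n}$ for the $n$th convolution power of $\distr$. When the
support of $\distr$ avoids the origin, the sum
$$
F_\distr(x):=\sum_{n=1}^\infty\frac{\distr^{*n}(x)}{n}
$$
is a finite one for each $x$. It is the density of a harmonic renewal measure
in the sense of Greenwood, Omey and Teugels~\cite{GOT}. Put
$$
f:=\widehat\distr-1\qquad\text{and}\qquad
g:=\frac{\widehat\distr'}{1-\widehat\distr}-\widehat\distr'
=\frac{\widehat\distr'\,\widehat\distr}{1-\widehat\distr}.
$$

\begin{theorem}
\label{thm:conv}
Let $\distr$ be square integrable and supported in $[a,b]$, where $a>0$, and
let $c>0$. The strip $\Pi_c:=\{k\in\C:-c<\Im\,k<0\}$ contains finitely many
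zeros of $f$. If no zero lies on the line $\Im\,k=-c$, then
\begin{equation}
\label{eq:expansion}
F_\distr(x)=\distr(x)+\frac1x\bigg(1+\sum_k m(k)e^{-ikx}+E(c,x)e^{-cx}\bigg)
\qquad(x>0).
\end{equation}
Here $k$ runs over the zeros of $f$ in $\Pi_c$, $m(k)$ denotes the
multiplicity, and
$$
E(c,x):=\frac1{2\pi i}\int_\R g(u-ic)\,e^{-iux}\,du.
$$
This integral converges absolutely, so $E(c,x)$ is bounded in $x$.
\end{theorem}

\begin{remarks}
The proof in~\cite{BM} uses two continuous derivatives of $\distr$ on $[a,b]$
and treats $x>b$, where the term $\distr(x)$ vanishes. The statement in the
arXiv version omits that term for all $x>0$, but it is needed on $[a,b]$.

Our proof, in \S\ref{sec:conv}, is the classical contour shift of renewal theory
(cf.\ Feller~\cite{Feller}), which is also used in~\cite{BM}. The saving comes
from starting above the real axis, where there is no logarithmic singularity
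and no principal value to consider.
\end{remarks}

\subsection{Nonresidues and zeros of $L$-functions}

Let $n_0(p)$ be the least quadratic nonresidue modulo an odd prime $p$.
Vinogradov conjectured that $n_0(p)\ll p^\eps$ for each $\eps>0$.
Burgess~\cite{Burg} obtained $n_0(p)\ll p^{1/(4\sqrt e)+\eps}$, and
Ankeny~\cite{Ankeny} obtained $n_0(p)\ll(\log p)^2$ from the Extended Riemann
Hypothesis. Heath-Brown found that if Burgess's exponent were sharp, then one
could locate many zeros of $L(s,(\cdot|p))$ near $s=1$. His unpublished work is
described by Diamond, Montgomery and Vorhauer~\cite[Appendix]{DMV}.

The setting of Banks and Makarov is more general. Let $\sN_p(X)$ be the set of
natural numbers $n\le X$ with $(n|p)=-1$. Suppose that $\sP$ is an infinite set
of odd primes such that, for each fixed $\theta\ge0$,
\begin{equation}
\label{eq:hyp}
\lim_{\substack{p\to\infty\\ p\in\sP}}\frac{|\sN_p(p^\theta)|}{p^\theta}
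=\frac12\int_0^\theta\distr(u)\,du.
\end{equation}
The main theorem of~\cite{BM} is contained in part $(i)$ of the next result.

\begin{theorem}
\label{thm:main}
Assume \eqref{eq:hyp}.
\begin{itemize}
\item[$(i)$] If $k\ne0$ and $\widehat\distr(k)=1$, then one can choose a zero
$\varrho_p$ of $L(s,(\cdot|p))$ for each $p\in\sP$ in such a way that
$$
(\varrho_p-1)\log p\to-ik\qquad(p\to\infty,~p\in\sP).
$$
\item[$(ii)$] Let $D\subset\C$ be an open disc whose boundary contains no nonzero
root of $\widehat\distr(k)=1$. For all large $p\in\sP$, the number of zeros of
$$
k\mapsto L\big(1-ik/\log p,(\cdot|p)\big)
$$
in $D$ equals the number of nonzero roots in $D$, both counted with
multiplicity.
\end{itemize}
\end{theorem}

\begin{remarks}
In~\cite{BM} it is also assumed that $n_0(p)\ge p^\kappa$ for $p\in\sP$, that
$\distr$ is supported in $[\kappa,\lambda]$ with
$0<\kappa\le\lambda/\sqrt e\le1/(4\sqrt e)$, that $\distr$ is twice continuously
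differentiable on $(\kappa,\lambda)$, and that
$\distr(\kappa)\distr(\lambda)\ne0$. We use none of these conditions. Part
$(ii)$ includes the converse of $(i)$: for any choice of zeros $\varrho_p$, each
finite limit point of $(\varrho_p-1)\log p$ has the form $-ik$ with $k$ a
nonzero root.

A recent preprint of OpenAI~\cite{OAI} asserts that no Dirichlet $L$-function
vanishes for $\Re\,s>7/8$. That assertion implies Vinogradov's conjecture, and
hence that no set $\sP$ meets the hypotheses of~\cite{BM}. It thus yields their
theorem vacuously, but by way of a far deeper result. Nothing
from~\cite{OAI} is used here.
\end{remarks}

The proof in~\cite{BM} works with prime nonresidues. An inclusion-exclusion
argument and an induction express their limiting distribution in terms of
$F_\distr$. This distribution is then expanded in two ways, once by
Theorem~\ref{thm:conv} and once by the explicit formula, and the expansions are
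compared. The second expansion calls on Linnik's log-free zero-density estimate
and on results about exceptional zeros.

All of these steps can be omitted. The rescaled $L$-function is the Fourier
transform of the normalized character sum, and \eqref{eq:hyp} tells us the limit
of that sum. Hence the rescaled $L$-functions converge, namely to
$(\widehat\distr(k)-1)/ik$, and their zeros converge with them.

The ingredients are not new. The identity \eqref{eq:transform} below is
classical. Granville and Soundararajan~\cite[proof of Lemma~3.2]{GS} use it,
with Hal\'asz's theorem and the Hadamard product, to obtain zeros from large
character sums. Their Theorem~1.6 has weaker hypotheses than
Theorem~\ref{thm:main}, but it passes to a subsequence and does not identify the
limits of the rescaled zeros. Tao~\cite[\S2]{Tao}, for a different purpose, takes
a limit of character sums on the scale $p^\theta$ and uses periodicity to see
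that the limit has an entire Laplace transform. Finally, the function $H$ in
Heath-Brown's result (see \S\ref{sec:hb}) is, up to scaling, our limit function
for one particular density, so the idea of comparing the $L$-function with such
a limit should be regarded as his. We have relied on the descriptions
of~\cite[Appendix]{DMV} in~\cite{BM,GS}, and we claim no novelty in that special
case. Our contribution is to show that this direct comparison proves the general
theorem, with no bound on character sums beyond the trivial one.

\section{Proof of Theorem~\ref{thm:conv}}
\label{sec:conv}

\textit{Step 1}. For $v\in[-c,1]$, the functions $\widehat\distr(u+iv)$ and
$\widehat\distr'(u+iv)$ of $u\in\R$ are the Fourier transforms of
$\distr(x)e^{-vx}$ and $ix\,\distr(x)e^{-vx}$. By Plancherel's theorem they lie in
$L^2(\R)$. By the Riemann--Lebesgue lemma they tend to zero as $|u|\to\infty$.
This convergence is uniform in $v$, because the functions being transformed form
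a compact subset of $L^1(\R)$.

It follows that $f$ has finitely many zeros in the strip $-c\le\Im\,k\le1$, and
that $g$ tends to zero uniformly at both ends of the strip. By the
Cauchy--Schwarz inequality, $g$ is integrable on each horizontal line in the
strip that avoids the zeros of $f$.

If $\Im\,k\ge0$ and $k\ne0$, then $\Re\,e^{ikx}<1$ for almost all $x>0$, so
$f(k)\ne0$. The zero of $f$ at the origin is simple, since
$f'(0)=i\int x\,\distr(x)\,dx\ne0$.

\bigskip\noindent
\textit{Step 2}. For $n\ge2$ the function $\distr^{*n}$ has compact support, and
it is continuous, being a convolution of two functions in $L^2(\R)$. The Fourier
transform of $x\,\distr^{*n}(x)/n$ is
$-i(\widehat\distr^{\,n})'/n=-i\,\widehat\distr'\,\widehat\distr^{\,n-1}$. On the
line $\Im\,k=1$ the product $\widehat\distr'\,\widehat\distr$ is integrable and
$|\widehat\distr|\le e^{-a}<1$. We may therefore apply Fourier inversion on this
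line and sum the geometric series under the integral sign:
$$
x\big(F_\distr(x)-\distr(x)\big)
=\sum_{n\ge2}\frac1{2\pi i}\int_{\R+i}
\widehat\distr'(k)\,\widehat\distr(k)^{n-1}e^{-ikx}\,dk
=\frac1{2\pi i}\int_{\R+i}g(k)e^{-ikx}\,dk.
$$
By Step 1 the line of integration can be moved down to $\R-ic$, where it
contributes $E(c,x)e^{-cx}$. Since $g=-f'/f-f'$, the integrand has residue
$-m(k)e^{-ikx}$ at a zero $k$ of $f$. The poles are encircled clockwise, so the
origin contributes $1$ and each zero in $\Pi_c$ contributes $m(k)e^{-ikx}$. This
is \eqref{eq:expansion}.\qed

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

All limits are taken as $p\to\infty$ in $\sP$.

\bigskip\noindent
\textit{Step 1: the character sums converge}. Put
$$
M_p(\theta):=p^{-\theta}\sum_{n\le p^\theta}(n|p)\qquad(\theta\ge0).
$$
The Legendre symbol is bounded by $1$ and sums to zero over any $p$ consecutive
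integers, so
\begin{equation}
\label{eq:trivial}
|M_p(\theta)|\le\min\{1,p^{1-\theta}\}.
\end{equation}
Also,
\begin{equation}
\label{eq:count}
\sum_{n\le X}(n|p)=\fl{X}-\fl{X/p}-2|\sN_p(X)|,
\end{equation}
and thus \eqref{eq:hyp} gives
$$
M_p(\theta)\to M(\theta):=\int_\theta^\infty\distr(u)\,du\qquad(\theta>0).
$$

\bigskip\noindent
\textit{Step 2: the $L$-functions converge}. By partial summation,
$$
L(s,(\cdot|p))=s\int_1^\infty\bigg(\sum_{n\le x}(n|p)\bigg)\frac{dx}{x^{s+1}}
\qquad(\Re\,s>0).
$$
For $|k|<\log p$, take $s=1-ik/\log p$ and substitute $x=p^\theta$. We obtain the
holomorphic function
\begin{equation}
\label{eq:transform}
G_p(k):=\frac{L\big(1-ik/\log p,(\cdot|p)\big)}{\log p-ik}
=\int_0^\infty M_p(\theta)e^{ik\theta}\,d\theta.
\end{equation}
The same transform of $M$ is the entire function
$$
G(k):=\int_0^\infty M(\theta)e^{ik\theta}\,d\theta
=\int_0^\infty\distr(u)\int_0^ue^{ik\theta}\,d\theta\,du
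=\frac{\widehat\distr(k)-1}{ik}.
$$
Since $G(0)=\int u\,\distr(u)\,du>0$, the zeros of $G$ are isolated, and they are
exactly the nonzero roots of $\widehat\distr(k)=1$, with the same multiplicities.

Fix $R>0$ and let $\log p\ge R+1$. By \eqref{eq:trivial} we have
$|M_p(\theta)|\le e^{(R+1)(1-\theta)}$, both for $\theta\le1$ and for
$\theta\ge1$, and the limit $M$ obeys the same bound. Therefore
\begin{equation}
\label{eq:uniform}
\max_{|k|\le R}|G_p(k)-G(k)|
\le\int_0^\infty|M_p(\theta)-M(\theta)|\,e^{R\theta}\,d\theta\to0
\end{equation}
by dominated convergence, the integrand being at most $2e^{R+1-\theta}$.

\bigskip\noindent
\textit{Step 3: the zeros converge}. Let $D$ be as in $(ii)$. On its boundary
$|G|$ has a positive minimum, so \eqref{eq:uniform} shows that $|G_p-G|<|G|$ there
for all large $p$. By Rouch\'e's theorem, $G_p$ and $G$ have equally many zeros
in $D$. This proves $(ii)$.

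For $(i)$, let $\varrho_p$ be a zero of $L(s,(\cdot|p))$ nearest to $1-ik/\log p$.
(The trivial zeros ensure that there is one for every $p$.) For each sufficiently
small $\eps>0$, part $(ii)$ applies to the disc of radius $\eps$ about $k$. It
gives $|(\varrho_p-1)\log p+ik|<\eps$ for all large $p$, as required.\qed

\section{Recovering Heath-Brown's result}
\label{sec:hb}

For completeness we deduce Heath-Brown's result, along the lines
of~\cite[\S5]{BM}. Here we need the theorem of Burgess~\cite{Burg}, in the form
\begin{equation}
\label{eq:burgess}
\sum_{n\le p^\theta}(n|p)=o(p^\theta)\qquad(p\to\infty)
\end{equation}
for each fixed $\theta>1/4$.

\begin{corollary}
Suppose that $n_0(p)\ge p^{1/(4\sqrt e)}$ for every $p$ in an infinite set $\sP$ of
odd primes, and let $z$ be a zero of
$$
H(z):=\frac2z\int_{1/\sqrt e}^1(1-e^{-zu})\,\frac{du}u.
$$
Then $L(s,(\cdot|p))$ has a zero at $s=1+(4z+o(1))/\log p$ as $p\to\infty$ in $\sP$.
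\end{corollary}

\begin{proof}
Put $\kappa:=1/(4\sqrt e)$, so that $2\kappa>1/4$. We verify \eqref{eq:hyp} for the
probability density $\distr$ equal to $2/x$ on $[\kappa,1/4]$ and to zero
elsewhere. For $\theta<\kappa$ both sides vanish, and for $\theta>1/4$ both equal
$1/2$ by \eqref{eq:count} and \eqref{eq:burgess}.

Let $S_p(\theta)$ be the sum of $1/q$ over the prime nonresidues $q\le p^\theta$. If
$\kappa\le\theta<2\kappa$, then an integer $n\le p^\theta$ has at most one prime
factor that is a nonresidue, counted with multiplicity. As the primes have density
zero, it follows that
$$
|\sN_p(p^\theta)|=\sum_{\substack{q\le p^\theta\\(q|p)=-1}}\fl{p^\theta/q}
=(S_p(\theta)+o(1))\,p^\theta.
$$
In particular, $S_p(\eta)\to1/2$ whenever $1/4<\eta<2\kappa$. For
$\kappa\le\theta\le1/4$, Mertens' theorem, applied to the primes in
$(p^\theta,p^\eta]$ and in $[p^\kappa,p^\theta]$, now gives
$$
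\tfrac12-\log(\eta/\theta)+o(1)\le S_p(\theta)\le\log(\theta/\kappa)+o(1).
$$
Letting $\eta$ decrease to $1/4$, we find that $S_p(\theta)\to\log(\theta/\kappa)$.
This is \eqref{eq:hyp} in the remaining range.

Finally, $zH(z)=1-\widehat\distr(4iz)$ and $H(0)=2(1-e^{-1/2})\ne0$. Hence
Theorem~\ref{thm:main}$(i)$ applies with $k=4iz$, for which $-ik=4z$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Ankeny}
N.~C.~Ankeny, The least quadratic non residue,
\emph{Ann.\ of Math.\ (2)} \textbf{55} (1952), 65--72.

\bibitem{BM}
W.~D.~Banks and K.~A.~Makarov, Convolutions with probability distributions, zeros
of $L$-functions, and the least quadratic nonresidue,
\emph{Funct.\ Approx.\ Comment.\ Math.} \textbf{55} (2016), 243--280.
References are to arXiv:1411.2009.

\bibitem{Burg}
D.~A.~Burgess, The distribution of quadratic residues and non-residues,
\emph{Mathematika} \textbf{4} (1957), 106--112.

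\bibitem{DMV}
H.~G.~Diamond, H.~L.~Montgomery and U.~M.~A.~Vorhauer, Beurling primes with large
oscillation, \emph{Math.\ Ann.} \textbf{334} (2006), 1--36.

\bibitem{Feller}
W.~Feller, On the integral equation of renewal theory,
\emph{Ann.\ Math.\ Statist.} \textbf{12} (1941), 243--267.

\bibitem{GS}
A.~Granville and K.~Soundararajan, Large character sums: Burgess's theorem and
zeros of $L$-functions, \emph{J.\ Eur.\ Math.\ Soc.} \textbf{20} (2018), 1--14.
References are to arXiv:1501.01804.

\bibitem{GOT}
P.~Greenwood, E.~Omey and J.~L.~Teugels, Harmonic renewal measures,
\emph{Z.\ Wahrsch.\ Verw.\ Gebiete} \textbf{59} (1982), 391--409.

\bibitem{OAI}
OpenAI, The quasi-Riemann hypothesis: a zero-free half-plane $\Re\,s>7/8$,
preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Tao}
T.~Tao, The Elliott--Halberstam conjecture implies the Vinogradov least quadratic
nonresidue conjecture, \emph{Algebra Number Theory} \textbf{9} (2015), 1005--1034.

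\end{thebibliography}

\end{document}
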